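\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{notation}[proposition]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
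\newcommand{\cV}{\mathcal{V}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\BB}{\mathbb{B}}\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\one}{\mathbf{1}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Span}{\mathrm{Span}}\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Ar}{\mathrm{Ar}}\newcommand{\bAlg}{\mathbf{Alg}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\sInd}{sInd}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sect}{Sect}\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NSym}{NSym}\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ex}{Ex}\DeclareMathOperator*{\colim}{colim}

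\title{On the rectification of equivariant and motivic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{center}\textbf{Abstract}\end{center}
We prove that every presentably normed $\infty$-category, equivariant or motivic, is presented by symmetric monoidal model categories whose norms are indexed tensor products, and that the algebras over every operad can be rectified in this presentation. We also prove that the normed motivic spectra of Bachmann and Hoyois \cite{BH21} are modelled by strictly commutative symmetric ring spectra.
\end{quote}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The norm $N_H^GX$ of Hill, Hopkins and Ravenel \cite{HHR} is given by an elementary formula: it is the smash product of $[G:H]$ copies of $X$, permuted by $G$. Such \emph{indexed tensor products} exist in every symmetric monoidal category. They are the reason why commutative ring spectra, and more generally algebras over the $N_\infty$-operads of Blumberg and Hill \cite{BH15}, carry norm maps.

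This formula does not survive the passage to $\infty$-categories, where norms have to be recorded as additional structure. One is led to the $G$-symmetric monoidal $\infty$-categories of Nardin and Shah \cite{NS22} and, replacing finite $G$-sets by schemes, to the normed $\infty$-categories of Bachmann and Hoyois \cite{BH21}. Many norms are now constructed directly in this language, for instance those on motivic spectra \cite{BH21} and on equivariant localising motives \cite{HR}. Two questions arise. Is every norm the derived functor of an indexed tensor product? Is every homotopy coherent algebra with norms equivalent to a strict algebra over an operad?

In the absence of norms, the situation is well understood. Nikolaus and Sagave \cite{NS17} proved that every presentably symmetric monoidal $\infty$-category comes from a symmetric monoidal model category, and Pavlov and Scholbach \cite{PS18} proved general rectification theorems for algebras. The equivariant results in the literature concern particular models. Marc \cite{Mar26} showed that the usual $\Sigma$-cofibrancy arguments do not apply to $N_\infty$-operads, proved that their forgetful functors nevertheless preserve sifted homotopy colimits, and deduced a rectification for Rubin's $N_\infty$-operads in $G$-spaces \cite{Mar24}. He leaves open the problem of a general rectification for $G$-operads. Lenz, Linskens and P\"utzst\"uck \cite{LLP} identified strictly commutative equivariant and global ring spectra with normed algebras. In motivic homotopy theory, Jardine's commutative symmetric ring spectra \cite{Jar} model $E_\infty$-rings \cite{Hor,PS19}, and we know of no earlier strict model for normed spectra.

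Our first theorem answers both questions, for all presentable coefficients and all operads at once.

\begin{thmintro}[Corollary \ref{main}]\label{thmA}
Let $\cC$ be a presentable and distributive $G$-symmetric monoidal $\infty$-category. There exist a symmetric monoidal category $\cM$ with a $G$-action, and combinatorial monoidal model structures on its categories of $H$-objects $\cM^{hH}$, with the following properties.
\begin{enumerate}
\item The categories $\cM^{hH}$, with their restriction functors and indexed tensor products, present $\cC$ as a $G$-symmetric monoidal $\infty$-category.
\item For every operad $\cO$ in $G$-simplicial sets, there is an equivalence
$$\Alg_\cO\big(\cM^{hG}\big)[W^{-1}]\simeq\bAlg_\cO(\cC)$$
between strict $\cO$-algebras and algebras in $\cC$ over the associated $G$-$\infty$-operad.
\end{enumerate}
The same holds for presentably normed $\infty$-categories over every base in the sense of Definition \ref{base}, and in particular over profinite groups and over noetherian schemes.
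\end{thmintro}

The operad $\cO$ is not assumed to be cofibrant or to have free $\Sigma_n$-actions. In particular, the commutative monoids in $\cM^{hG}$ model the normed algebras in $\cC$.

The model of Theorem \ref{thmA} depends on choices, and we do not discuss its uniqueness. For motivic spectra, however, the method leads to a familiar category. Let $\mathrm{Sp}^\Sigma$ be the category of symmetric $\mathbb{P}^1$-spectra in simplicial sheaves for the topology generated by finite \'etale surjections. The $n$-th level of such a spectrum can be twisted by any finite \'etale map of degree $n$, and we define stable equivalences in the usual way, using all the twisted levels (Definition \ref{omega}).

\begin{thmintro}[Corollary \ref{motivic}]\label{thmB}
For every noetherian scheme $S$, inverting the stable equivalences gives equivalences
$$\mathrm{Sp}^\Sigma[W^{-1}]\simeq\SH(S)\qquad\text{and}\qquad\CAlg\big(\mathrm{Sp}^\Sigma\big)[W^{-1}]\simeq\NAlg(\SH),$$
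where $\NAlg(\SH)$ is the $\infty$-category of normed motivic spectra over $S$.
\end{thmintro}

The main step of the proof of Theorem \ref{thmA} is Proposition \ref{resolution}, which shows that $\cC$ receives a dense normed functor from an ordinary category whose morphisms satisfy descent. We then work with simplicial sheaves on this category. The counterexample of \cite[Section 2]{Mar26} comes from a cell whose norm is not cofibrant, and we avoid this problem by using cells that are closed under norms.

Several ingredients have well-known precursors. Presenting a homotopy theory by simplicial presheaves is Dugger's method \cite{Dug}. The use of finite sets and injections to make symmetric groups act freely comes from \cite{SS,NS17}, and twisted levels appear in Hausmann's $G$-symmetric spectra \cite{Hau}. The relation between norms and descent is taken from \cite[Appendix C]{BH21}, and Section \ref{secpsh} is a version of the normed Day convolution of \cite{NS22,CHLL}.

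\section{Normed $\infty$-categories and normed model categories}

\begin{notation}
We denote by $\cS$ the $\infty$-category of spaces. If $A$ is small and has finite coproducts, then $\sInd(A)=\Fun^\times(A^\op,\cS)$ is its free cocompletion under sifted colimits \cite[Section 5.5.8]{HTT}. A functor $A\to C$ is \emph{dense} if $C\to\Psh(A)$ is fully faithful. Recall that a full subcategory which contains a dense full subcategory is dense. For $F\colon J\to\Cat$, we denote by $\int F\to J$ the associated cocartesian fibration and by $\Sect(F)$ the $\infty$-category of all its sections.
\end{notation}

\begin{definition}\label{base}
A \emph{base} is a small extensive category $\BB$ with a terminal object $*$, in which every object is a finite coproduct of connected objects, together with two classes of maps called \emph{smooth} and \emph{finite \'etale}. Both classes contain the isomorphisms and are closed under composition, finite coproducts and base change, which is assumed to exist. The fold maps $\bigsqcup_nB\to B$ with $n\ge0$ are finite \'etale, and all finite \'etale maps and all maps to $*$ are smooth. A \emph{cover} is a finite \'etale map which is surjective on components. We require that:
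\begin{enumerate}
\item covers are effective epimorphisms and are stable under base change, and every finite \'etale map with connected target becomes a fold map after base change along a cover;
\item finite \'etale maps satisfy effective descent along covers, and their diagonals are summand inclusions;
\item for $f\colon Y\to B$ finite \'etale and $Z\to Y$ smooth, the functor $B'\mapsto\Hom_Y(B'\times_BY,Z)$ on $\BB_{/B}$ is represented by a smooth map $R_fZ\to B$.
\end{enumerate}
We denote by $\Sm_B\subseteq\BB_{/B}$ the full subcategory of smooth maps. A presheaf on $\BB$ is a \emph{sheaf} (or a \emph{stack}, if its values are categories) if it sends finite coproducts to products and satisfies descent along covers.
\end{definition}

\begin{example}
If $G$ is a finite or profinite group, then the finite continuous $G$-sets form a base in which every map is finite \'etale. For $G$ finite, a sheaf of sets is the same as a $G$-set. If $S$ is a noetherian scheme, then the smooth quasi-projective $S$-schemes form a base, in which $R_f$ is the Weil restriction.
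\end{example}

We fix a base $\BB$, and we denote by $\Span$ the $(2,1)$-category of spans $B\xleftarrow{g}Y\xrightarrow{f}B'$ with $f$ finite \'etale. Finite coproducts in $\BB$ are both products and coproducts in $\Span$ \cite[Appendix C]{BH21}.

\begin{definition}\label{normed}
A \emph{normed $\infty$-category} is a functor $\cC\colon\Span\to\Cat$ that preserves finite products, and a \emph{normed functor} is a natural transformation. We write $f_\otimes g^*$ for the value of $\cC$ on a span, and $\cC^\otimes$ for $\int\cC$. We say that $\cC$ is \emph{presentably normed} if:
\begin{enumerate}
\item every $\cC(B)$ is presentable, the restrictions $g^*$ preserve colimits, and the norms $f_\otimes$ preserve sifted colimits;
\item for $h$ smooth, $h^*$ has a left adjoint $h_\sharp$ which commutes with base change;
\item for $h\colon Z\to Y$ smooth and $f\colon Y\to B$ finite \'etale, the distributivity map $h'_\sharp f'_\otimes e^*\to f_\otimes h_\sharp$ is an equivalence. Here $Z\xleftarrow{e}R_fZ\times_BY\xrightarrow{f'}R_fZ\xrightarrow{h'}B$ are the canonical maps.
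\end{enumerate}
\end{definition}

Presentable distributive $G$-symmetric monoidal $\infty$-categories are presentably normed over finite $G$-sets, and $\SH$ is presentably normed over schemes \cite[Sections 4--6]{BH21}. The norms along fold maps make every $\cC(B)$ symmetric monoidal. If the base change of $f\colon Y\to B$ along $u\colon B'\to B$ is a fold map, with sheets $g_1,\ldots,g_n\colon B'\to Y$, then
\begin{equation}\label{local}
u^*f_\otimes X\simeq g_1^*X\otimes\cdots\otimes g_n^*X.
\end{equation}

\begin{remark}\label{loc}
Consider classes of maps $W(B)$ in $\cC(B)$ which contain the equivalences, satisfy $W(B\sqcup B')=W(B)\times W(B')$, and are preserved by restrictions and norms. As localisation commutes with finite products, we obtain a normed functor $\cC\to\cC[W^{-1}]$. If $W(B)$ is the class of maps inverted by a reflection, then it is enough to check that restrictions and norms send the unit maps into $W$. For example, if restrictions and norms preserve geometric realisations, then $|-|\colon\Fun(\Delta^\op,\cC)\to\cC$ is a normed functor.
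\end{remark}

\begin{definition}\label{model}
A \emph{normed model category} is a normed $\infty$-category $\cM$ whose values are ordinary categories with model structures, compatibly with the equivalences $\cM(B\sqcup B')\simeq\cM(B)\times\cM(B')$, such that:
\begin{enumerate}
\item the restriction of $\cM$ to $\BB^\op$ is a stack;
\item every $\cM(B)$ is a left proper, combinatorial, simplicial and symmetric monoidal model category, and the restrictions are left Quillen functors;
\item the norms preserve cofibrant objects and weak equivalences between them.
\end{enumerate}
We say that $\cM$ \emph{presents} the normed $\infty$-category $\cM^c[W^{-1}]$ obtained from its cofibrant objects.
\end{definition}

\begin{remark}
Condition (1) says that the norms of $\cM$ are indexed tensor products. Indeed, $f_\otimes X$ is then obtained by descent from the right-hand side of \eqref{local}, with the descent datum given by the symmetry of $\otimes$. For finite $G$-sets, it means that $\cM(G/H)\simeq\cM(G/e)^{hH}$ and that $N_H^GX=\bigotimes_{gH\in G/H}gX$.
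\end{remark}

\begin{construction}
Let $\cO$ be an operad in sheaves of sets. For $f\colon Y\to B$ finite \'etale of degree $n$, let $\cO(f)$ be the set of $\Sigma_n$-equivariant maps from the torsor of trivialisations of $f$ to $\cO(n)$. If the degree is not constant, we take the product over the components of $B$. The composition of $\cO$ descends to maps $\cO(f)\times\cO(f')\to\cO(ff')$. We obtain a $(2,1)$-category $\cO^\otimes$ over $\Span$, with the same objects as $\BB$, whose morphisms are spans $(g,f)$ together with an element $o\in\cO(f)$.

If $\cO$ is an operad in simplicial sheaves, with $m$-simplices $\cO_m$, then we define $\cO^\otimes$ by realising the mapping groupoids of $\cO_\bullet^\otimes$. The fibre of a mapping space over the span $(g,f)$ is then $|\cO_\bullet(f)|$. It follows that the spans $(g,\mathrm{id})$, endowed with the unit of $\cO$, are cocartesian over $\Span$. We call these morphisms \emph{inert}. We denote by
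$$\bAlg_\cO(\cC)\subseteq\Fun_{/\Span}(\cO^\otimes,\cC^\otimes)$$
the full subcategory of functors that send inert morphisms to cocartesian morphisms. By cancellation, it is enough to require this for $g\colon B\to*$. The forgetful functor to $\cC(*)$ is conservative.
\end{construction}

For the commutative operad, we have $\cO^\otimes=\Span$, and we obtain the $\infty$-category $\NAlg(\cC)$ of \emph{normed algebras}. For finite $G$-sets, $\cO(G\times_HT\to G/H)$ consists of the fixed points of $\cO(|T|)$ under the graph subgroup of $T$. Thus $\cO^\otimes$ is Bonventre's operadic nerve \cite{Bon}, written over spans as in \cite{BHS}.

\begin{proposition}\label{adj}
Let $L\colon\cC\to\cC'$ be a normed functor whose components have right adjoints $R$ that commute with smooth restrictions. The adjunction between $\cC(*)$ and $\cC'(*)$ lifts to $\cO$-algebras. If $R$ is fully faithful, then $\bAlg_\cO(\cC')$ is the full subcategory of $\bAlg_\cO(\cC)$ of algebras whose underlying object lies in $\cC'(*)$, and it is the localisation at the maps inverted by $L$.
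\end{proposition}
\begin{proof}
By the dual of \cite[Proposition 7.3.2.6]{HA}, the functor $\cC^\otimes\to\cC'^\otimes$ has a right adjoint relative to $\Span$. By assumption, it preserves the cocartesian morphisms over restrictions along $B\to*$, and therefore algebras. The last statement holds because the forgetful functors are conservative.
\end{proof}

\section{Presheaves on a normed $\infty$-category}\label{secpsh}

Let $A\colon J\to\Cat$ be a diagram of small $\infty$-categories, and make $\Psh(A)$ functorial by left Kan extension. We will use that, for every $K\to J$, there is a natural equivalence
\begin{equation}\label{sect}
\Fun_{/J}\Big(K,\int\Psh(A)\Big)\simeq\Fun\Big(K\times_J\int A^\op,\ \cS\Big),
\end{equation}
see \cite[Proposition 7.3]{GHN}.

\begin{construction}\label{cells}
Let $\Ar\subseteq\Fun([1],\Span)$ be the full subcategory of arrows $B\leftarrow Z=Z$ with $Z\in\Sm_B$. We denote its objects by $(B,Z)$, and its source and target functors by $s$ and $t$. A morphism $(B,Z)\to(B',Z')$ whose source is the span $B\xleftarrow{g}Y\xrightarrow{f}B'$ is a $B$-map $Y\times_{B'}Z'\to Z$. By Definition \ref{base}(3), $s$ is a cocartesian fibration with fibres $\Sm_B^\op$ and transport functors $R_fg^*$.

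Let $\cD$ be a normed $\infty$-category and let $\cD^\op$ be its fibrewise opposite. The composite
$$\Ar\times_{t,\Span}(\cD^\op)^\otimes\longrightarrow\Ar\overset{s}{\longrightarrow}\Span$$
is a cocartesian fibration. It classifies a normed $\infty$-category, which we denote by $\cR_\cD^\op$. An object of $\cR_\cD(B)$ is a pair $(Z,d)$ with $Z\in\Sm_B$ and $d\in\cD(Z)$, and we call it a \emph{cell}. A morphism $(Z,d)\to(Z',d')$ consists of a $B$-map $u\colon Z\to Z'$ and a map $d\to u^*d'$. Restrictions are given by base change, and $f_\otimes(Z,d)=(R_fZ,f'_\otimes e^*d)$ in the notation of Definition \ref{normed}. In particular,
$$(Z,d)\otimes(Z',d')=(Z\times_BZ',\ \mathrm{pr}_1^*d\otimes\mathrm{pr}_2^*d').$$
The cells with $Z=B$ form a copy of $\cD$, and $\cR_\cD(B)$ is freely generated under finite coproducts by the cells with $Z$ connected.

If $\cD$ is small, then we define a normed $\infty$-category by $\cP_\cD(B)=\sInd(\cR_\cD(B))$. This is also the $\infty$-category of presheaves on connected cells. Norms preserve sifted colimits, restrictions preserve colimits, and $\otimes$ preserves colimits in each variable. For $h\colon B'\to B$ smooth, $h^*$ is precomposition with the forgetful functor $\cR_\cD(B')\to\cR_\cD(B)$.
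\end{construction}

\begin{proposition}\label{ext}
Let $\phi\colon\cD\to\cC$ be a normed functor, with $\cD$ small and $\cC$ presentably normed. It extends to a normed functor $L\colon\cP_\cD\to\cC$ whose components have right adjoints given by
$$(Rc)(Z,d)=\Map_{\cC(Z)}(\phi d,c|_Z),$$
and these commute with smooth restrictions. If all the components of $\phi$ are dense, then $R$ is fully faithful.
\end{proposition}
\begin{proof}
The inclusion $\cC(B)\subseteq\cR_\cC(B)$ has the reflection $(h\colon Z\to B,c)\mapsto h_\sharp c$. Applied to a restriction or to a norm of the unit map, this reflection gives the base change map or the distributivity map, so it is normed by Remark \ref{loc}. The composite $\cR_\cD\to\cR_\cC\to\cC$ extends to $\cP_\cD$, because the restrictions and norms of $\cC$ preserve sifted colimits. It preserves finite coproducts of cells, so its extension preserves colimits. The formula for $R$ follows, and it implies the compatibility with smooth restrictions.

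We now apply \eqref{sect} with $J=K=\Sm_B^\op$. It identifies $R$ with the composite
$$\cC(B)\longrightarrow\Sect(\cC|_J)\longrightarrow\Sect(\Psh(\cD)|_J)\simeq\Psh(\cR_\cD(B)).$$
The first functor is the inclusion of the cocartesian sections, as $B$ is initial in $J$. The second is induced by the relative right adjoint of $\Psh(\cD)\to\cC$, which is fully faithful if the components of $\phi$ are dense.
\end{proof}

\begin{notation}
For an operad $\cO$ in simplicial sheaves, we put $\cQ=\cO^\otimes\times_\Span(\cD^\op)^\otimes$, and we define $\cQ_m$ in the same way from $\cO_m$. Their objects are the cells of $\cR_\cD(*)$. A morphism $(Z,d)\to(Z',d')$ of $\cQ_m$ consists of
\begin{equation}\label{mor}
Z\xleftarrow{g}Y\xrightarrow{f}Z',\qquad o\in\cO_m(f),\qquad\alpha\colon d'\to f_\otimes g^*d.
\end{equation}
As colimits in $\cS$ are universal, we have $\cQ(r,r')\simeq|\cQ_\bullet(r,r')|$. The inert morphisms give an essentially surjective functor $\cR_\cD(*)^\op\to\cQ$, which preserves finite products.
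\end{notation}

\begin{proposition}\label{theory}
There is an equivalence $\bAlg_\cO(\cP_\cD)\simeq\Fun^\times(\cQ,\cS)$ over $\cP_\cD(*)$. In particular, the free algebra on a cell $r$ is $\cQ(r,-)$.
\end{proposition}
\begin{proof}
Put $\cQ'=\cO^\otimes\times_{\Span,s}\Ar\times_{t,\Span}(\cD^\op)^\otimes$, with objects $(B,Z,d)$. By \eqref{sect}, a functor $\cO^\otimes\to\cP_\cD^\otimes$ over $\Span$ is the same as a functor $X\colon\cQ'\to\cS$ which sends coproducts in the variable $(Z,d)$ to products. By the description of smooth restrictions, $X$ is an algebra if and only if all the maps $X(*,Z,d)\to X(B,Z,d)$ are equivalences. By two-out-of-three, this holds if and only if all the maps $X(B,Z,d)\to X(Z,Z,d)$ are equivalences.

Since inert morphisms are cocartesian, $\cO^\otimes\times_{\Span,s}\Ar$ is the full subcategory of $\Fun([1],\cO^\otimes)$ of inert morphisms along smooth maps. Taking targets defines a functor $\cQ'\to\cQ$ with the fully faithful right adjoint $(Z,d)\mapsto(Z,Z,d)$. The unit maps are the maps $(B,Z,d)\to(Z,Z,d)$. Hence $X$ is an algebra if and only if it factors through the localisation $\cQ'\to\cQ$.
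\end{proof}

\section{Separated resolutions}

\begin{definition}
A small normed $\infty$-category $\cD$ is \emph{separated} if its values are ordinary categories and if, for all $d,d'\in\cD(B)$, the presheaf $Z\mapsto\Hom(d|_Z,d'|_Z)$ on $\BB_{/B}$ satisfies descent along covers.
\end{definition}

If $\cD$ is separated, then maps of cells $(Z,d)\to(Z',d')$ satisfy descent along covers of $Z$, because covers are effective epimorphisms. In particular, $\cR_\cD$ is also separated.

\begin{proposition}\label{simplicial}
For every small normed $\infty$-category $\cA$, there is an augmented simplicial normed $\infty$-category $\cA_\bullet\to\cA$ such that every $\cA_n$ is separated and $\colim_n\cA_n(B)\simeq\cA(B)$ for every $B$.
\end{proposition}
\begin{proof}
The Rezk nerve $N$ embeds small normed $\infty$-categories fully faithfully into
$$\Fun(\Delta^\op,\Fun^\times(\Span,\cS)).$$
In this $\infty$-category, sifted colimits are computed pointwise. The objects $F(B,k)$ which corepresent the evaluations are therefore compact projective generators, and they are given by
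$$F(B,k)_m=\Span\Big(\bigsqcup\nolimits_{[m]\to[k]}B,\ -\Big).$$
By \cite[Lemmas 5.5.8.13 and 5.5.8.14]{HTT}, $N\cA$ is the realisation of a simplicial object whose terms are coproducts of these generators.

A coproduct $\bigsqcup_iF(B_i,k_i)$ is the Rezk nerve of the normed category with the following value at $B$. An object is a finite \'etale map $Y\to B$ together with, for every component of $Y$, an index $i$, a map to $B_i$ and a label in $[k_i]$. A morphism is an isomorphism over $B$ which preserves the indices and the maps to the $B_i$, and which does not decrease the labels. This is an ordinary category. It is separated, because isomorphisms descend and the conditions on them can be checked on a cover. We thus obtain $\cA_\bullet\to\cA$ with $|N\cA_\bullet(B)|\simeq N\cA(B)$, and we conclude by applying the left adjoint of $N$.
\end{proof}

\begin{proposition}\label{resolution}
For every presentably normed $\infty$-category $\cC$, there exist a separated $\cD$ and a normed functor $\cD\to\cC$ whose components are dense.
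\end{proposition}
\begin{proof}
Choose a small dense full subcategory of every $\cC(B)$. Closing these under restrictions, norms and the equivalences $\cC(B)\times\cC(B')\simeq\cC(B\sqcup B')$, we obtain in countably many steps a small full normed subcategory $\cA\subseteq\cC$ with dense components. Choose $\cA_\bullet\to\cA$ as in Proposition \ref{simplicial}, put $\cR_n=\cR_{\cA_n}$, and define
$$\cD(B)=\Sect\big(\cR_\bullet(B)\colon\Delta^\op\to\Cat\big).$$
As $\Sect$ preserves products, this is a normed $\infty$-category. Its mapping spaces are limits of those of the $\cR_n(B)$, so it is separated. The normed functors $\cR_n\to\cR_\cA\to\cC$ and Remark \ref{loc} provide a normed functor
$$\cD\longrightarrow\Fun(\Delta^\op,\cC)\overset{|-|}{\longrightarrow}\cC.$$

We fix $B$ and put $\cY=\Sect(\sInd\cR_\bullet(B))$, which contains $\cD(B)$ as a full subcategory. The same formula defines a functor $\cY\to\cC(B)$. Under \eqref{sect}, its right adjoint is the composite
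$$\cC(B)\overset{R}{\longrightarrow}\Fun(\cR_\cA(B)^\op,\cS)\longrightarrow\Fun\Big(\int\cR_\bullet(B)^\op,\cS\Big).$$
The first functor is fully faithful by Proposition \ref{ext}. Since unstraightening preserves colimits \cite{GHN}, we have $\cR_\cA(B)\simeq\colim_n\cR_n(B)$. The second functor is therefore restriction along a localisation, and it is fully faithful as well.

It remains to show that $\cD(B)$ is dense in $\cY$. Colimits in $\cY$ are computed pointwise, since the transition functors preserve them. The functors $X\mapsto X_n(r)$, with $r\in\cR_n(B)$, are thus corepresented by compact projective generators, whose finite coproducts span a dense subcategory. These generators are the sections
$$[m]\longmapsto\bigsqcup\nolimits_{\theta\colon[m]\to[n]}\theta^*r.$$
This coproduct is finite, so they belong to $\cD(B)$, and so do their finite coproducts.
\end{proof}

\section{Rectification}

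We start with a form of the classical theory of simplicial algebras \cite{Qui,Bad}. It plays the role that \cite[Theorem A]{Mar26} plays in \cite{Mar24}.

\begin{proposition}\label{quillen}
Let $\cA$ be a locally presentable category which is enriched, tensored and cotensored over simplicial sets, and let $\TT\subseteq\cA$ be a small full simplicial subcategory closed under finite coproducts. Suppose that the functors $\underline{\Hom}(P,-)$, with $P\in\TT$, preserve filtered colimits and realisations of simplicial objects. Suppose also that there is a natural map $A\to A'$ which they all send to the map $K\to\Ex^\infty K$. Then $\cA$ has a combinatorial simplicial model structure whose weak equivalences and fibrations are detected by these functors, and they induce an equivalence $\cA[W^{-1}]\simeq\sInd(\TT)$.
\end{proposition}
\begin{proof}
The model structure exists by Quillen's path object argument \cite[Section 2.6]{BM03}. The objects $P\in\TT$ are cofibrant, and $\underline{\Hom}(P,-)$ computes derived mapping spaces because it preserves weak equivalences. Filtered homotopy colimits and homotopy realisations are strict colimits and realisations of cofibrant diagrams, and the corresponding strict constructions on simplicial sets are homotopy invariant. Hence $P$ is compact projective in $\cA[W^{-1}]$. These objects detect equivalences, and we conclude with \cite[Proposition 5.5.8.22]{HTT}.
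\end{proof}

In all our applications, colimits and tensors in $\cA$ are computed in each simplicial degree, so that realisation is the diagonal. The functors $\underline{\Hom}(P,-)$ take sections of simplicial sheaves, and the sheaf condition involves only finite limits. Thus filtered colimits, diagonals and $\Ex^\infty$ are computed sectionwise, and the hypotheses are satisfied.

\begin{notation}
Let $\cD$ be separated. We denote by $\cE_\cD(B)\subseteq\cP_\cD(B)$ the topos of sheaves of sets on $\cR_\cD(B)$ for the topology generated by finite coproducts and by the maps $(Z',d|_{Z'})\to(Z,d)$ with $Z'\to Z$ a cover. We denote by $a$ the reflection onto it. The subcategory $\cE_\cD(B)$ contains the cells and is closed under filtered colimits, so it contains $\Ind(\cR_\cD(B))$.
\end{notation}

\begin{proposition}\label{sheaves}
The reflections $a$ form a normed functor $\cP_\cD\to\cE_\cD$. Moreover, $\cE_\cD$ is a stack and its norms preserve summand inclusions.
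\end{proposition}
\begin{proof}
The class $W$ of maps inverted by $a$ is generated by the projections $S^1\times r\to r$ and by the augmentations of the \v{C}ech nerves of covers of cells. Restrictions and tensor products with cells preserve colimits and these generators. Hence restrictions and tensor products preserve $W$.

Let $u\colon B'\to B$ be finite \'etale. Every $B$-map $Z\to B'$ with $Z\in\Sm_B$ is smooth, since its graph is a summand inclusion. Hence $\cR_\cD(B')$ is the category of elements of the sheaf $U\colon(Z,d)\mapsto\Hom_B(Z,B')$. It follows that $\cE_\cD(B')\simeq\cE_\cD(B)_{/U}$ and that $u^*$ is the product with $U$. The assignment $B'\mapsto U$ preserves fibre products, and $U\to*$ is an epimorphism if $u$ is a cover. By descent in a topos, $\cE_\cD$ is a stack. In particular, restriction along a cover reflects $W$, and \eqref{local} shows that norms preserve $W$. We can now apply Remark \ref{loc}.

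Being a summand inclusion is a local property in a topos, and it is preserved by tensor products. The last statement thus also follows from \eqref{local}.
\end{proof}

\begin{proposition}\label{presents}
Let $\cD$ be separated, let $\cC$ be presentably normed, and let $\cD\to\cC$ be a normed functor with dense components. Then $\cM=\Fun(\Delta^\op,\cE_\cD)$ has the structure of a normed model category which presents $\cC$. Its weak equivalences are the maps inverted by
$$\cM(B)\overset{|-|}{\longrightarrow}\cP_\cD(B)\overset{L}{\longrightarrow}\cC(B).$$
\end{proposition}
\begin{proof}
By Proposition \ref{sheaves}, $\cM$ is a stack. Proposition \ref{quillen}, with $\TT=\cR_\cD(B)$, gives a model structure on $\cM(B)$ that presents $\cP_\cD(B)$. Its generating cofibrations are the maps $r\times\partial\Delta^n\to r\times\Delta^n$. Relative cell complexes are degreewise summand inclusions, so evaluation at a connected cell preserves pushouts along them. The model structure is therefore left proper. By Proposition \ref{ext}, $\cC(B)$ is an accessible localisation of $\cP_\cD(B)$, and we pass to the corresponding left Bousfield localisation \cite[Section A.3.7]{HTT}.

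We show that norms preserve cofibrant objects. An object $X$ is a cell complex if and only if every $X_n$ is a coproduct of connected cells and the degeneracies are summand inclusions. Indeed, under these conditions, the $n$-skeleton is obtained by attaching $r\times\Delta^n$ for every nondegenerate component $r$ of $X_n$. Moreover, the coproducts of connected cells are exactly the filtered colimits of summand inclusions between cells. Norms preserve cells, summand inclusions and filtered colimits. They therefore preserve cell complexes, and also their retracts.

Since $\Ind(\cR_\cD)$ is a normed subcategory of both $\cE_\cD$ and $\cP_\cD$, the composite
$$\cM^c\subseteq\Fun(\Delta^\op,\Ind\cR_\cD)\overset{|-|}{\longrightarrow}\cP_\cD\overset{L}{\longrightarrow}\cC$$
is a normed functor. Each of its components is the localisation at the weak equivalences. Hence restrictions, tensor products and norms preserve weak equivalences between cofibrant objects, and $\cM^c[W^{-1}]\simeq\cC$.

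Finally, restrictions and pushout-products of generating cofibrations are cofibrations, and the unit is a cell. The generating trivial cofibrations can be chosen with cofibrant domains \cite[Corollary 2.7]{Bar}. The remaining conditions of Definition \ref{model}(2) then follow from the previous paragraph and two-out-of-three.
\end{proof}

There is a symmetric monoidal left adjoint from sheaves on $\BB$ to $\cE_\cD(*)$ that sends $Z$ to $(Z,\one)$. Operads in simplicial sheaves thus have algebras in $\cM(*)$. By the formula for the tensor product of cells, an $\cO$-algebra structure on $A$ consists of natural maps
\begin{equation}\label{action}
\cO(n)(Z)\times A(Z,d_1)\times\cdots\times A(Z,d_n)\longrightarrow A(Z,d_1\otimes\cdots\otimes d_n)
\end{equation}
which are equivariant, associative and unital. In particular, the sectionwise $\Ex^\infty$ of an algebra is an algebra.

\begin{definition}
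A cell $r\in\cR_\cD(*)$ is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $\Hom(r',r^{\otimes n})$ for every $n$ and every connected cell $r'$.
\end{definition}

\begin{proposition}\label{free}
Let $\cD$ be separated and let $\cO$ be an operad in sheaves of sets. The category $\Alg_\cO(\cE_\cD(*))$ is the full subcategory of $\Fun^\times(\cQ,\cS)$ of functors whose underlying object lies in $\cE_\cD(*)$. If $r$ is $\Sigma$-free, then $\cQ(r,-)$ lies in this subcategory, and it is therefore the strict free algebra on $r$.
\end{proposition}
\begin{proof}
Let $A$ be a strict algebra, and consider a morphism \eqref{mor}. If $f$ is a fold map and $g=(g_1,\ldots,g_n)$, then we let this morphism act by
$$A(Z,d)\to A(Z',d'),\qquad x\mapsto\alpha^*o(g_1^*x,\ldots,g_n^*x).$$
By equivariance, this does not depend on the trivialisation of $f$. As $A$ is a sheaf, the formula descends to an arbitrary $f$. Functoriality can be checked on a cover, where it amounts to associativity and unitality. Conversely, a product-preserving functor on $\cQ$ gives maps \eqref{action} by restriction to fold maps. On sheaves, these constructions are mutually inverse by descent.

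The presheaf of groupoids $\cQ(r,-)$ is a stack. Indeed, in \eqref{mor}, the span descends by Definition \ref{base}, the element $o$ descends as $\cO$ is a sheaf, and $\alpha$ descends as $\cD$ is separated. It remains to see that its objects have no non-trivial automorphisms, and we may assume that $f$ is a fold map and that $r'=(Z',d')$ is connected. In this case, $(g,\alpha)$ is a map $r'\to r^{\otimes n}$, and an automorphism is given by a permutation which fixes this map. It is trivial because $r$ is $\Sigma$-free.
\end{proof}

\begin{corollary}\label{main}
Every presentably normed $\infty$-category $\cC$ is presented by a normed model category $\cM$ with the following property. For every operad $\cO$ in simplicial sheaves, there is an equivalence
$$\Alg_\cO(\cM(*))[W^{-1}]\simeq\bAlg_\cO(\cC)$$
over $\cC(*)$, where $W$ is the class of maps that are weak equivalences in $\cM(*)$.
\end{corollary}
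\begin{proof}
Choose $\cD_0\to\cC$ as in Proposition \ref{resolution}. Let $\cI(B)$ be the category of finite \'etale maps $E\to B$ and summand inclusions over $B$. Base change and composition make $\cI$ a separated normed category. Put $\cD=\cD_0\times\cI^\op$. As every $\cI(B)$ has an initial object, the components of $\cD\to\cD_0\to\cC$ are dense. We let $\cM$ be the normed model category of Proposition \ref{presents}.

Call a cell $r=(Z,d,E)$ \emph{positive} if $E\to Z$ is a cover, and denote by $\cR^+\subseteq\cR_\cD(*)$ and $\cQ^+\subseteq\cQ$ the full subcategories of positive cells. A map from a connected cell $(Z',d',E')$ to $r^{\otimes n}$ determines $n$ disjoint summands of $E'$, which are permuted by $\Sigma_n$. They are non-empty if $r$ is positive, so positive cells are $\Sigma$-free.

Call a map in $\cP_\cD(*)$ a \emph{positive equivalence} if it is an equivalence on positive cells. We claim that $L$ inverts positive equivalences. It is enough to show that every $Rc$ is the right Kan extension of its restriction to $\cR^+$. For every cell $(Z,d,E)$, the projection
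$$\cR^+_{/(Z,d,E)}\longrightarrow\cR_{\cD_0}(*)_{/(Z,d)}$$
is a cartesian fibration. Its fibre over $(Z',d')$ is the opposite of the category of covers $E'\to Z'$ under $E|_{Z'}$ in $\cI(Z')$. This fibre is weakly contractible, by the natural zigzag $E'\to E'\sqcup Z'\leftarrow E|_{Z'}\sqcup Z'$. The projection is thus cofinal. The claim follows, as $Rc$ is pulled back from $\cR_{\cD_0}(*)$.

We now apply Proposition \ref{quillen} to $\Alg_\cO(\cM(*))$ and to the free algebras $F(r)$ on positive cells. In simplicial degree $m$, the algebra $F(r)$ is the free $\cO_m$-algebra on $r$, which is $\cQ_m(r,-)$ by Proposition \ref{free}. The Yoneda lemma gives $\underline{\Hom}(F(r'),F(r))\simeq\cQ_\bullet(r,r')$, compatibly with composition. Writing $W_+$ for the positive equivalences, we obtain
$$\Alg_\cO(\cM(*))[W_+^{-1}]\simeq\Fun^\times(\cQ^+,\cS).$$
The restriction $\Fun^\times(\cQ,\cS)\to\Fun^\times(\cQ^+,\cS)$ has a fully faithful left adjoint, so it is the localisation at the maps that it inverts. By Proposition \ref{theory}, we deduce an equivalence
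$$\Alg_\cO(\cM(*))[W_+^{-1}]\simeq\bAlg_\cO(\cP_\cD)[W_+^{-1}]$$
over $\sInd(\cR^+)$. By the claim, $L$ factors through $\sInd(\cR^+)$. We can therefore localise both sides further at the maps inverted by $L$. The left-hand side becomes $\Alg_\cO(\cM(*))[W^{-1}]$, and the right-hand side becomes $\bAlg_\cO(\cC)$ by Propositions \ref{adj} and \ref{ext}.
\end{proof}

\section{Normed motivic spectra}

In this section, $\BB$ is the base of smooth quasi-projective schemes over a noetherian scheme $S$, so that $\NAlg(\SH)$ is the $\infty$-category of normed spectra of \cite[Section 7]{BH21}. We put $T=(\mathbb{P}^1,\infty)$ and $t=\Sigma^\infty T$. For $f\colon E\to Z$ finite \'etale, we write $t^E$ for the invertible object $f_\otimes(t|_E)$ of $\SH(Z)$.

\begin{notation}
Let $\bS=\Span(*,-)$ be the separated normed groupoid of finite \'etale maps. Its cells are the pairs $(Z,E)$ with $E\to Z$ finite \'etale. As before, a cell is \emph{positive} if this map is surjective, and positive cells are $\Sigma$-free. Since $E$ is locally trivial, $\cE_\bS(*)$ is the category of symmetric sequences of sheaves, with its usual tensor product. Let $\cV(B)$ be the $\infty$-category of pointed objects of $\cP_\bS(B)$. An object $X$ of $\cV(*)$ has a \emph{level} $X_E$ for every cell $(Z,E)$, namely the pointed presheaf $Z'\mapsto X(Z',E|_{Z'})$ on $\Sm_Z$. We write $E+n$ for the union of $E$ with $n$ copies of $Z$.
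\end{notation}

For $Z$ connected, the smash product of $\cV(*)$ is given by
\begin{equation}\label{smash}
(X\wedge X')(Z,E)\simeq\bigvee\nolimits_{E=E_1\sqcup E_2}X(Z,E_1)\wedge X'(Z,E_2),
\end{equation}
as one checks on cells. A presheaf of sets on connected cells is a sheaf if and only if it sends connected Galois covers to inclusions of fixed points. Hence pointed sheaves are closed under \eqref{smash}. For a pointed sheaf $K$ on $\BB$, let $K\langle1\rangle$ be the symmetric sequence given by $K$ in degree $1$. The strict free commutative monoid $\Sym(K\langle1\rangle)$ is the sequence $(K^{\wedge n})_n$. Taking Galois fixed points, we find that
\begin{equation}\label{sym}
\Sym(K\langle1\rangle)(Z,E)=\bigwedge\nolimits_iK(E_i)
\end{equation}
for $Z$ connected, where the $E_i$ are the components of $E$.

\begin{definition}\label{omega}
Put $\Sph=\Sym(T\langle1\rangle)$ and $T^E=\Sph_E$. We denote by $\mathrm{Sp}^\Sigma$ the category of $\Sph$-modules in symmetric sequences of pointed simplicial sheaves, and by $\Mod_\Sph$ the $\infty$-category of $\Sph$-modules in $\cV(*)$. An object $X$ of $\Mod_\Sph$ is an \emph{$\Omega$-spectrum} if its levels are $\mathbb{A}^1$-invariant Nisnevich sheaves and if, for all $E$ and $E'$ finite \'etale over the same scheme, the map
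$$X_E\longrightarrow\underline{\Map}_*(T^{E'},X_{E\sqcup E'})$$
is an equivalence. The $\Omega$-spectra form a reflective subcategory $\cK$, with reflection $\ell$. A map of $\Mod_\Sph$ is a \emph{stable equivalence} if $\ell$ inverts it, and a map of $\mathrm{Sp}^\Sigma$ is a stable equivalence if its realisation is one.
\end{definition}

\begin{construction}
Bachmann and Hoyois \cite[Section 6.1]{BH21} construct a normed category of pointed schemes $Y_+$ and a normed functor $\Sigma^\infty$ from it to $\SH$. Let $\mathcal{Z}$ be the full normed subcategory whose objects over $B$ are the $Y_+$ with $Y$ a summand of $B$. It is separated, and for $B$ connected it consists of $S^0$ and its retract $*$. Put $\cD=\mathcal{Z}\times\bS$. Then $\cP_\cD(B)$ is the $\infty$-category of retractions $X_0\rightleftarrows X_1$ in $\cP_\bS(B)$. It contains $\cV(B)$ as the subcategory where $X_0\simeq*$, with reflection $q(X)=X_1/X_0$.

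By the Yoneda lemma, $t^{-1}$ defines a normed functor $\bS\to\SH$ that sends $E$ to $t^{-E}$. Tensoring it with $\Sigma^\infty\colon\mathcal{Z}\to\SH$ and applying Proposition \ref{ext}, we obtain a normed functor $L\colon\cP_\cD\to\SH$.
\end{construction}

\begin{proposition}\label{pointed}
The reflections $q$ form a normed functor $\cP_\cD\to\cV$, and $L$ factors through a normed functor $L\colon\cV\to\SH$.
\end{proposition}
\begin{proof}
Call $X$ \emph{null} if $X_0\to X_1$ is an equivalence. The null objects are the sifted colimits of null cells. Let $\Theta$ be a functor on $\cP_\cD(B)$ that preserves sifted colimits and inverts $r\to r\sqcup z$ for every cell $r$ and every null cell $z$. Then $\Theta$ inverts $X\to X\sqcup N$ for every $X$ and every null $N$. The unit $X\to qX$ is a pushout of a map $N\to N'$ of null objects, so that $qX\simeq|X\sqcup N^{\sqcup\bullet}\sqcup N'|$. Hence $\Theta$ inverts the unit.

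This applies to $L$ and to $qg^*$. It also applies to $qf_\otimes$. Indeed, $f_\otimes r\to f_\otimes(r\sqcup z)$ is a summand inclusion by Proposition \ref{sheaves}. By \eqref{local}, its complement is locally a sum of tensor products with a null factor, so it is null. We conclude with Remark \ref{loc}.
\end{proof}

The composite $\cP_\bS\to\cP_\cD\to\cV$ is the functor $X\mapsto X_+$, and the right adjoint of $L$ is given by $(Rc)_E=\Omega^\infty(t^E\otimes c|_Z)$. Proposition \ref{adj} applies to $q$, to $(-)_+$ and to $L$. Together with Propositions \ref{theory} and \ref{free}, it gives the following facts. The forgetful functor $\NAlg(\cV)\to\cV(*)$ preserves sifted colimits and has a left adjoint $\NSym$. The strict commutative monoids in symmetric sequences of pointed sheaves form the full subcategory of $\NAlg(\cV)$ of algebras whose underlying object is a sheaf of sets. Finally, if $r$ is a positive cell, then $\NSym(r_+)$ is a sheaf of sets, and it therefore agrees with $\Sym(r_+)$.

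\begin{proposition}\label{level}
We have $\Sph\simeq\NSym(T\langle1\rangle)$. Moreover, realisation identifies $\Mod_\Sph$ with the localisation of $\mathrm{Sp}^\Sigma$ at the levelwise equivalences, and it induces an equivalence
$$\CAlg(\mathrm{Sp}^\Sigma)[W_+^{-1}]\simeq\NAlg(\cV)_{\Sph/}[W_+^{-1}],$$
where $W_+$ is the class of maps that are equivalences on positive cells.
\end{proposition}
\begin{proof}
Choose a simplicial resolution $T_\bullet\to T$ by wedges of pointed sheaves $Y_+$ with $Y\in\BB$, which is an equivalence on connected schemes. Let $r$ be a positive cell, possibly empty. Every $T_m\langle1\rangle\vee r_+$ is a filtered colimit of objects $r'_+$ with $r'$ positive. We obtain
$$\NSym(T\langle1\rangle\vee r_+)\simeq\big|\Sym(T_\bullet\langle1\rangle)\wedge\Sym(r_+)\big|\simeq\Sph\wedge\Sym(r_+),$$
where the second equivalence follows from \eqref{smash} and \eqref{sym}. This proves the first statement.

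It also shows that the strict algebra $\Sph\wedge\Sym(r_+)$ corepresents evaluation at $r$ on $\NAlg(\cV)_{\Sph/}$. These algebras thus span a full subcategory $\TT$ of compact projective objects, closed under finite coproducts. The restricted Yoneda functor $\NAlg(\cV)_{\Sph/}\to\sInd(\TT)$ has a fully faithful left adjoint \cite[Proposition 5.5.8.22]{HTT}, so it is the localisation at $W_+$. By Proposition \ref{quillen}, its composite with realisation is the localisation of $\CAlg(\mathrm{Sp}^\Sigma)$ at $W_+$. The statement on modules follows in the same way, using the compact projective generators $\Sph\wedge r_+$ for all cells $r$.
\end{proof}

Since $L(T\langle1\rangle)=t\otimes t^{-1}\simeq\one$, we have $L\Sph\simeq\NSym(\one)$. The identity of $\one$ then gives a map of normed spectra $\epsilon\colon L\Sph\to\one$. We obtain an adjunction
$$L'\colon\Mod_\Sph\rightleftarrows\SH(S)\colon R',\qquad L'X=LX\otimes_{L\Sph}\one,$$
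where $R'c$ has the underlying object $Rc$.

\begin{proposition}\label{stable}
The functor $R'$ is an equivalence from $\SH(S)$ onto $\cK$. Moreover, the maps in $W_+$ are stable equivalences.
\end{proposition}
\begin{proof}
We first show that $R'$ takes values in $\cK$. Let $f\colon E\to Z$ be finite \'etale. For a pointed presheaf $K$, placed in degree $0$, we have $f_\otimes(K\langle1\rangle|_E)\simeq f_\otimes(K|_E)\wedge(Z,E)_+$. The normed multiplication thus gives a map $f_\otimes(K|_E)\to\NSym(K\langle1\rangle)_E$. For $K=Y_+$, it is the identity of $R_f(Y\times E)_+$, so it is always an equivalence, by sifted colimits. We take $K=T$. As $L$ and $\epsilon$ are normed, the map $\Sigma^\infty T^E\otimes t^{-E}\to\one$ induced by $\epsilon$ is the norm of the equivalence $t\otimes t^{-1}\to\one$. The map $T^E\to(R\one)_E=\Omega^\infty t^E$ is therefore adjoint to an equivalence, and it follows that $R'c$ is an $\Omega$-spectrum.

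Next, we construct a functor that detects stable equivalences, following \cite[Theorem 3.1.11]{HSS}. Nisnevich coverings and the projections $\mathbb{A}^1\times Z\to Z$ lift to the category of cells, and they are stable under tensor products with cells. The resulting localisation $\lambda$ of $\cV(*)$ is thus compatible with $\wedge$, and it lifts to $\Mod_\Sph$. It is obtained by iterating sheafification and the singular construction, which commute with taking levels. Hence $(\lambda X)_E$ is the motivic localisation of $X_E$. Let $\sh$ be the shift, given by $(\sh X)_E=X_{E+1}$. The action of $T\langle1\rangle$ gives a natural map of modules $\theta\colon X\to\Omega_T\sh X$. We put
$$QX=\colim_n\,(\Omega_T\sh)^n\lambda X,$$
with the transition maps $(\Omega_T\sh)^n\theta$. Then $(QX)_E$ is the motivic infinite loop space of the sequential spectrum $(X_{E+n})_n$ over $Z$. The natural map $X\to QX$ is an equivalence on $\Omega$-spectra. For $K\in\cK$, the set $[X,K]$ is therefore a natural retract of $[QX,K]$, and every map inverted by $Q$ is a stable equivalence.

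This applies to the maps in $W_+$. It also applies to the unit $\Sph\wedge Y_+\to R'\Sigma^\infty Y_+$ for $Y\in\BB$, since the induced map of sequential spectra is the equivalence $\Sigma^\infty(T^E\wedge Y_+)\to t^E\otimes\Sigma^\infty Y_+$. Hence the unit of the adjunction $\cK\rightleftarrows\SH(S)$ is an equivalence on the objects $\ell(\Sph\wedge Y_+)$.

On $\cK$, the functor $\Omega_T\simeq\Omega\,\Omega_{\mathbb{G}_m}$ is an equivalence with inverse $\sh$. In particular, $\cK$ is stable. The functor $R'$ is exact, conservative, commutes with $\Omega_T$, and preserves filtered colimits because the unit of every $\SH(Z)$ is compact. It is now enough to show that the objects $\Omega_T^n\ell(\Sph\wedge Y_+)$, with $n\ge0$, generate $\cK$. They corepresent the sections of the untwisted levels $X_n$. Suppose that these levels are trivial. The sequential $\Omega$-spectrum $(X_{E+n})_n$ defines an object $c$ of $\SH(Z)$, and the levels of $t^{-E}\otimes c$ are
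$$\underline{\Map}_*(T^E,X_{E+n})\simeq X_n|_Z\simeq*.$$
Thus $c\simeq0$, and $X_E$ is trivial for every $E$.
\end{proof}

\begin{corollary}\label{motivic}
Let $W$ be the class of stable equivalences. There are equivalences
$$\mathrm{Sp}^\Sigma[W^{-1}]\simeq\SH(S)\qquad\text{and}\qquad\CAlg(\mathrm{Sp}^\Sigma)[W^{-1}]\simeq\NAlg(\SH),$$
which are compatible with the forgetful functors.
\end{corollary}
\begin{proof}
The first equivalence follows from Propositions \ref{level} and \ref{stable}. Proposition \ref{adj} and the map $\epsilon$ give an adjunction $\NAlg(\cV)_{\Sph/}\rightleftarrows\NAlg(\SH)$, whose left adjoint sends $A$ to the pushout of $LA\leftarrow L\Sph\to\one$. Colimits of normed spectra are computed on the underlying $E_\infty$-rings \cite[Proposition 7.6]{BH21}, so this adjunction lifts $L'\dashv R'$. By Proposition \ref{stable}, its right adjoint is fully faithful and its left adjoint inverts exactly the stable equivalences. Hence $\NAlg(\SH)$ is the localisation of $\NAlg(\cV)_{\Sph/}$ at $W$. Since $W$ contains $W_+$, the result follows from Proposition \ref{level}.
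\end{proof}

\end{document}
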